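# Optimal Upper Bound on the Lightest Higgs Mass in Supersymmetric Theories with a Cubic Superpotential

Claude

*Autonomous unpublished manuscript*

**Abstract**

The mass of the lightest Higgs boson of the next-to-minimal supersymmetric standard model (NMSSM) is maximized exactly over the soft terms of the Higgs potential. For given quartic couplings and vacuum expectation values, the maximum equals the minimum of an explicit function of one complex variable. The standard bound is the value of this function at a single point. The new inequalities hold also with CP violation and with any number of doublets and singlets. Combined with perturbativity up to the unification scale, they give a closed-form bound which depends on the higgsino mass $\mu$. In an example where the standard bound is 140 GeV, it is lowered to 137 GeV for $\mu=150$ GeV and to 132 GeV for $\mu=100$ GeV.

---

**1.** This letter determines how heavy the lightest Higgs boson of the NMSSM can be when nothing is assumed about the soft terms of the Higgs sector. The usual answer is [1]

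$$m_h^2\le m_0^2=M_Z^2\cos^22\beta+|\lambda|^2\eta^2\sin^22\beta+\Delta_0 , \tag{1}$$

where $\eta=174$ GeV and $\Delta_0$ denotes the radiative corrections. The right-hand side is one diagonal element of the mass matrix. To approach it, the other doublet must be heavy, the singlet must be heavy and unmixed, and the pseudoscalars must not be tachyonic. Only two trilinear soft terms are available for this, so in general the true maximum is lower. The question remains relevant after the discovery of the 125 GeV boson, because the answer decides for which couplings a still lighter Higgs boson is unavoidable.

**2.** The bound (1) has been extended to general Higgs sectors [2]. It follows from varying the fields along the direction of the doublet vacuum expectation values (vev's) [3,4]. Most later work has improved the two inputs, $\Delta_0$ and the largest perturbative $\lambda$. One-loop corrections were studied in ref. [5]. Yeghiyan [6] used the measured top mass and the leading two-loop terms, and found $m_h<(130\text{–}135)$ GeV for stop masses of 1 TeV. With further corrections and a numerical scan over the Higgs sector parameters, Ellwanger and Hugonie [7] obtained 139.9 GeV at $\tan\beta\approx2$, for a top mass of 171.4 GeV. More recent loop calculations are reviewed in ref. [8].

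Restrictions coming from the singlet sector are known in approximate form. Miller, Nevzorov and Zerwas [9] derived them in an expansion for large $\tan\beta$ and a heavy second doublet. It is also known that the soft term $A_\kappa$ cancels in the sum of the CP-even singlet diagonal element and one third of the CP-odd one [10]. That sum rule still contains $A_\lambda$, and it refers to physical masses only when mixing is neglected. The region near the alignment limit is treated in refs. [11].

Here both trilinear terms are eliminated, with no expansion and no assumption on mixing. I use trial directions in field space, as in refs. [3,4], and find all the directions along which the soft terms cancel. The cancellation of $A_\kappa$ is the one behind the sum rule of refs. [10]. The results are the inequalities (9) and (10), the exact maximum (12), and the closed-form bound (17). To my knowledge they are new. They improve on (1) at given $\mu$, and they reduce to it for $\mu\to\infty$.

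**3.** Let $(\phi_1,\phi_2,\phi_3)=(H_1,H_2,N)$ be the neutral components of the two doublets and the singlet. A cubic superpotential and its soft terms are invariant under $\phi_j\to e^{2\pi i/3}\phi_j$. The most general renormalizable potential with this symmetry and conserved hypercharge is

$$V=\sum_j m_j^2|\phi_j|^2+{\rm Re}\,(aH_1H_2N+bN^3)+V_4,$$

$$V_4=q(|H_1|^2,|H_2|^2,|N|^2)+{\rm Re}\,(\rho H_1H_2N^{*2}), \tag{2}$$

where $q$ is a real quadratic form. I call $m_j^2$, $a$ and $b$ the soft terms. In the NMSSM, with the sign conventions of ref. [7],

$$V_4=|\lambda N|^2(|H_1|^2+|H_2|^2)+|\kappa N^2-\lambda H_1H_2|^2+\frac{M_Z^2}{4\eta^2}(|H_1|^2-|H_2|^2)^2+V_{\rm rad}. \tag{3}$$

The phases of the fields are chosen so that the vev's $v_1,v_2,v_3$ are positive. Then $\eta^2=v_1^2+v_2^2$, $\tan\beta=v_2/v_1$ and $\mu=|\lambda|v_3$. CP is conserved if $a$, $b$ and $\rho$ are real.

Radiative corrections are described, as in ref. [6], by effective quartic couplings of canonically normalized fields. The term $V_{\rm rad}$ is an arbitrary quartic of the form (2). It may contain such corrections to any loop order, and it is held fixed when the soft terms are varied. Operators of higher dimension and the momentum dependence of self-energies are neglected. Within this framework the derivations below are exact.

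A vacuum is required to be a stationary point without tachyons. Requiring a global minimum could only lower the bounds. The masses of the lightest CP-even and CP-odd Higgs bosons are denoted by $m_h$ and $m_a$. The mass of the lightest neutral one, with or without CP conservation, is denoted by $m_*$.

**4.** Write the fluctuations around the vacuum as $\delta\phi_j=v_j(u_j+i\theta_j)$, and put

$$\Theta=\theta_1+\theta_2+\theta_3,\qquad \omega=\tfrac12(u_1+u_2-u_3+i\Theta).$$

The Goldstone mode is removed by the condition $v_1^2\theta_1=v_2^2\theta_2$. A physical fluctuation is then a vector $n=(u_1,u_2,u_3,\Theta,\theta_3)$ with squared norm $D+E$, where

$$D=\sum_jv_j^2u_j^2,\qquad E=v_3^2\theta_3^2+\frac{v_1^2v_2^2}{\eta^2}(\Theta-\theta_3)^2 . \tag{4}$$

It is shown in the Appendix that the squared masses are the eigenvalues, relative to this norm, of the quadratic form

$$Q=Q_4+\alpha_1C_1+\alpha_2C_2,\qquad C_1=4(|\omega|^2-u_1u_2),\qquad C_2=u_3^2-3\theta_3^2, \tag{5}$$

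$$Q_4=4q(v_1^2u_1,v_2^2u_2,v_3^2u_3)+2v_1v_2v_3^2\,{\rm Re}\,[\rho\,(u_3-3i\theta_3)\,\omega]. \tag{6}$$

The soft terms enter only through the real numbers $\alpha_1$ and $\alpha_2$. At fixed $V_4$ and $v_j$ these can take any values.

For $z=(z_1,z_2)\in\mathbb C^2$ define two vectors $n_\pm(z)$ by

$$u_1=|z_1|^2,\quad u_2=|z_2|^2,\quad u_3=|z_1-z_2|^2,\quad \Theta=2\,{\rm Im}\,z_1z_2^*,\quad \theta_3=\pm\frac{u_3}{\sqrt3}. \tag{7}$$

For these vectors $\omega=z_1z_2^*$, so $C_1=C_2=0$ and the soft terms drop out. Moreover, $u_3-3i\theta_3=2u_3e^{\mp i\pi/3}$. Comparison of (6) with (2) shows that what remains is the quartic potential itself, taken at an auxiliary point:

$$Q(n_\pm(z))=4V_4(\phi_\pm(z)),\qquad \phi_\pm(z)=\big(v_1z_1e^{\mp i\pi/3},\ v_2z_2^*,\ v_3|z_1-z_2|\big). \tag{8}$$

Let $D(z)$ and $E_\pm(z)$ be the values of (4) on the vectors (7). If CP is conserved, $Q$ is the sum of a form in the $u_j$, which is at least $m_h^2D$, and a form in $\Theta,\theta_3$, which is at least $m_a^2E$. Therefore, for all soft terms and all $z$,

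$$m_h^2\,D(z)+m_a^2\,E_\pm(z)\le4V_4(\phi_\pm(z)). \tag{9}$$

For arbitrary CP phases one has $Q\ge m_*^2(D+E)$, and hence

$$m_*^2\,[D(z)+E_\pm(z)]\le4V_4(\phi_\pm(z)). \tag{10}$$

The choice $z=(1,1)$ gives $m_h^2\le4V_4(v_1,v_2,0)/\eta^2$. This is the bound (1), with $\Delta_0=4V_{\rm rad}(v_1,v_2,0)/\eta^2$. Every other ratio $z_1/z_2$ gives a further bound. For example, represent the top and stop loops by their dominant term $V_{\rm rad}=\delta|H_2|^4$. Then $z=(1,0)$ gives

$$m_h^2\le R=\frac{M_Z^2v_1^2\cos^2\beta+4\mu^2v_1^2+4\kappa^2v_3^4}{v_1^2+v_3^2}, \tag{11}$$

however large $\delta$ may be.

Two independent trial directions bound the second state as well [4]. Let $e$ and $e'$ be the normalized CP-even parts of the two vectors just used. Their scalar product is $\chi=v_1^2/(\eta\sqrt{v_1^2+v_3^2})$, so the nonzero eigenvalues of $ee^T+e'e'^T$ are $1\pm\chi$. The trace of its product with the CP-even mass matrix gives

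$$(1+\chi)\,m_h^2+(1-\chi)\,m_{h_2}^2\le m_0^2+R$$

for the second CP-even boson $h_2$.

The argument is not confined to the NMSSM. Consider a model with a cubic superpotential and the corresponding soft terms, in which any number of doublets and singlets acquire vev's. Additional gauge factors commuting with the standard model group are allowed. Let $H_1$, $H_2$ and $N$ be the normalized complex coordinates along the vev's of the doublets with $Y=-1/2$, the doublets with $Y=1/2$, and the singlets. On this subspace the symmetries again force the form (2), so (8) holds.

The $u$-part of the vector (7) rescales all vev's of a given hypercharge by one real factor. It is therefore orthogonal to all gauge Goldstone modes, as well as to the $\theta$-part. The projection of (7) on the physical fields thus has squared norm at least $D(z)$. In every such model the lightest neutral scalar obeys

$$m^2\le4V_4(\phi_\pm(z))/D(z)\qquad\text{for all } z\ne0 .$$

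For real couplings and vev's the same is true of the lightest CP-even scalar, since the CP-odd part of $Q$ is non-negative. For these models the general bound of refs. [2,4] is the case $z_1=z_2$.

**5.** Return to the three fields of eq. (2). The inequalities (9) have the following converse.

*Fix the vev's and a quartic potential with real $\rho$. Suppose that the numbers $m^2$ and $p^2$ satisfy $m^2D(z)+p^2E_+(z)\le4V_4(\phi_+(z))$ for all $z$. Then there are real soft terms for which the given vev's are stationary, $m_h^2\ge m^2$ and $m_a^2\ge p^2$.*

The proof uses Finsler's lemma [12]: if $F$ and $C$ are real quadratic forms and $F(n)>0$ for all $n\ne0$ with $C(n)=0$, then $F+\alpha C$ is positive definite for some real $\alpha$.

Take $\epsilon>0$ and put $F=Q_4-m^2D-p^2E+\epsilon(D+E)$. Let $\Pi_\pm$ be the hyperplanes $\theta_3=\pm u_3/\sqrt3$. Suppose that $n\in\Pi_+$ is nonzero and $C_1(n)=0$. Then $u_1u_2=|\omega|^2$, so after replacing $n$ by $-n$ if necessary one has $u_1,u_2\ge0$. Choose $z$ with $|z_1|^2=u_1$, $|z_2|^2=u_2$ and $z_1z_2^*=\omega$. Then

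$$u_3=u_1+u_2-2\,{\rm Re}\,\omega=|z_1-z_2|^2 ,$$

so $n=n_+(z)$, and $F(n)>0$ by hypothesis. By the lemma, $F+\alpha_1C_1$ is positive definite on $\Pi_+$ for some $\alpha_1$.

Both $F$ and $C_1$ are invariant under the CP reflection $(\Theta,\theta_3)\to(-\Theta,-\theta_3)$. The same form is therefore positive definite on $\Pi_-$. But $\Pi_+\cup\Pi_-$ is exactly the zero set of $C_2$. A second application of the lemma gives an $\alpha_2$ for which $F+\alpha_1C_1+\alpha_2C_2$ is positive definite on the whole space.

It remains to let $\epsilon\to0$. If $(\alpha_1,\alpha_2)$ were unbounded, division by its length would give in the limit a nonzero pair with $\hat\alpha_1C_1+\hat\alpha_2C_2\ge0$. On the vectors $(1,0,0,0,0)$, $(0,0,0,0,1)$ and $(1,1,1,0,0)$ this inequality reads $\hat\alpha_1\ge0$, $\hat\alpha_2\le0$ and $\hat\alpha_2\ge3\hat\alpha_1$. Both numbers would have to vanish, which is a contradiction. Hence a subsequence converges, and at its limit $Q\ge m^2D+p^2E$. This proves the statement.

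Thus (9) describes exactly which lower limits on $m_h$ and $m_a$ can be met together. Setting $p=0$ and inserting (3), one obtains the main result:

$$\boxed{\ \max_{\text{soft terms},\ m_a^2\ge0}m_h^2=\min_{z\ne0}\ \frac{4V_4(\phi_+(z))}{v_1^2|z_1|^4+v_2^2|z_2|^4+v_3^2|z_1-z_2|^4}\ } \tag{12}$$

with

$$\begin{aligned}4V_4(\phi_+(z))={}&\frac{M_Z^2}{\eta^2}\big(v_1^2|z_1|^2-v_2^2|z_2|^2\big)^2+4\mu^2|z_1-z_2|^2\big(v_1^2|z_1|^2+v_2^2|z_2|^2\big)\\&+4\,\Big|\kappa v_3^2|z_1-z_2|^2-\lambda v_1v_2e^{-i\pi/3}z_1z_2^*\Big|^2+4V_{\rm rad}(\phi_+(z)).\end{aligned}$$

The ratio depends only on $z_1/z_2$. If $m_a^2>0$ is demanded, the same value is the supremum, as one sees by letting $p\to0$.

An exact formula exists with CP violation too, although it has more variables:

$$\max_{\text{soft terms}} m_*^2=\min\frac{Q_4(n)+Q_4(n')}{\|n\|^2+\|n'\|^2}.$$

The minimum is over $n\in\Pi_+$ and $n'\in\Pi_-$, not both zero, with $C_1(n)+C_1(n')=0$. It is an upper bound because the soft terms cancel in $Q(n)+Q(n')$. To see that it is reached, apply the lemma first on $\Pi_+\oplus\Pi_-$. This gives a common $\alpha_1$ for both hyperplanes without the CP reflection, and the rest of the proof is unchanged.

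Two properties of (12) will be needed for $V_{\rm rad}=\delta|H_2|^4$ with $\delta\ge0$. The first concerns the charged Higgs boson, whose squared mass is $M_A^2+M_W^2-\lambda^2\eta^2$ [9]. Here $M_A^2$ is the CP-odd doublet diagonal element. The CP-even matrix has the diagonal element $M_A^2+(M_Z^2-\lambda^2\eta^2+\delta\eta^2)\sin^22\beta$, which is at least $m_h^2$. Hence

$$m_{H^\pm}^2\ge m_h^2+M_W^2-\lambda^2\eta^2\cos^22\beta-(M_Z^2+\delta\eta^2)\sin^22\beta . \tag{13}$$

Whenever the right-hand side is positive, the maximizing point is stable in the charged direction as well.

The second is that (12) tends to $m_0^2$ for $v_3\to\infty$ at fixed couplings with $0<|\kappa|\le2|\lambda|$. Normalize the minimizing $z$ by $|z_1|^2+|z_2|^2=2$ and put $X=v_3|z_1-z_2|$. The numerator grows as $4\kappa^2X^4$, while the denominator is $O(1)+X^4/v_3^2$. Their ratio is at most $m_0^2$, so $X$ stays bounded and $z_1-z_2\to0$. The ratio then equals

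$$m_0^2+2X^2(2\lambda^2-\kappa\lambda\sin2\beta)+4\kappa^2X^4/\eta^2+o(1)\ \ge\ m_0^2+o(1).$$

An improvement of (1) must therefore depend on the singlet vev.

**6.** Let us now impose perturbativity up to the unification scale. The renormalization group equations allow the largest $|\lambda|$ only for $\kappa=0$. The allowed region is approximately [9]

$$|\lambda|^2+|\kappa|^2\le\lambda_{\max}^2,\qquad \lambda_{\max}^2\approx0.5 . \tag{14}$$

This circle gives $|\lambda|\le0.71$ at $\kappa=0$ and $|\lambda|\le0.64$ at $|\kappa|=0.3$, to be compared with 0.70 and 0.65 in ref. [6]. I take (14) as a hypothesis, with an arbitrary $\lambda_{\max}$ which may depend on $\tan\beta$. Introduce the notation

$$s=\sin2\beta,\quad c=\cos2\beta,\quad k=|\kappa/\lambda|,\quad \varphi=\arg(\lambda\kappa^*),$$

$$w=|\lambda|^2\eta^2s^2,\qquad W=\lambda_{\max}^2\eta^2s^2,\qquad m_{\rm M}^2=M_Z^2c^2+\Delta_0 .$$

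Then $m_0^2=m_{\rm M}^2+w$, and the standard result is $m_h^2\le m_{\rm M}^2+W$. Up to loops involving $\lambda$, $m_{\rm M}$ is the bound of the minimal model (MSSM).

Choose $z=(e^{i\gamma}\sin^2\beta,\ \cos^2\beta)$, for which

$$r^2\equiv|z_1-z_2|^2=1-\tfrac12s^2(1+\cos\gamma).$$

At the point $\phi_\pm(z)$ one has $|H_1|=sv_2/2$, $|H_2|=sv_1/2$ and $|N|=rv_3$. The tree-level doublet potential is symmetric under $H_1\leftrightarrow H_2$, so its value there is $s^4/16$ times its value at the vev's. In addition,

$$D=v_3^2r^4+\tfrac14\eta^2s^2\big(c^2+\tfrac14s^2\big),\qquad E_\pm\ge\tfrac13v_3^2r^4 .$$

Let $(m,p)$ stand for $(m_h,m_a)$ when CP is conserved, or for $(m_*,m_*)$ with arbitrary phases. Smaller non-negative values may also be used. Dividing (9) or (10) by $v_3^2r^4$, one finds

$$m^2+\frac{p^2}{3}\le4k^2\mu^2+\frac{w}{r^2}\Big[1-ks\cos\big(\gamma+\varphi\mp\tfrac\pi3\big)\Big]+\frac{w}{4\mu^2r^4}\Big[\frac{s^2}{4}(m_0^2-m^2)-c^2m^2\Big]+\Delta_N . \tag{15}$$

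All radiative corrections not contained in $m_0^2$ are collected in

$$\Delta_N=\frac{4}{v_3^2r^4}\Big[V_{\rm rad}(\phi_\pm(z))-\frac{s^4}{16}V_{\rm rad}(v_1,v_2,0)\Big].$$

For $V_{\rm rad}=\delta|H_2|^4+\sigma|N|^4$ with $\delta\ge0$ and $\tan\beta\ge1$, one has $\Delta_N\le4\sigma v_3^2$. The large top and stop term thus never contributes positively to $\Delta_N$.

The cosine in (15) is non-negative for at least one of the two signs, unless $\gamma+\varphi$ lies in the open arc $(5\pi/6,7\pi/6)$. This arc cannot contain both $\varphi+5\pi/6$ and $\varphi+7\pi/6$. For any phase $\varphi$ one may therefore drop the cosine by taking $\gamma=5\pi/6$ or $\gamma=7\pi/6$, with the appropriate sign. In both cases

$$r^2=r_0^2\equiv1-\tfrac14(2-\sqrt3)s^2>0.933 .$$

Evaluate $\Delta_N$ for this choice and define

$$\tilde m^2=m_{\rm M}^2+\tfrac13p^2-(r_0^{-2}-1)W-\Delta_N . \tag{16}$$

Assume that $\tilde m^2\ge0$ and $3\mu^2\ge W$. For $\lambda_{\max}^2=0.5$ the second condition holds for all $\mu\ge72$ GeV.

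Put $y=m^2-m_{\rm M}^2$. By (1), $y\le w\le W$, and only the case $y>0$ needs to be considered. Condition (14) means $k^2\le W/w-1$. Dropping the term $-c^2m^2$ in (15), one obtains

$$\tilde m^2\le4\mu^2\Big(\frac Ww-1\Big)+(w-y)\Big(1+\frac{ws^2}{16\mu^2r_0^4}\Big).$$

The last bracket satisfies

$$1+\frac{ws^2}{16\mu^2r_0^4}\le1+\frac{3}{16r_0^4}<\frac43\le\frac{4\mu^2}{W}\le\frac{4\mu^2W}{wy}.$$

The second term is therefore at most $4\mu^2(W/y-W/w)$, and $\tilde m^2\le4\mu^2(W/y-1)$. Solving for $y$ gives

$$\boxed{\ m^2\le M_Z^2\cos^22\beta+\Delta_0+\frac{\lambda_{\max}^2\,\eta^2\sin^22\beta}{1+\tilde m^2/(4\mu^2)}\ } \tag{17}$$

for all soft terms and all couplings obeying (14). If (14) is replaced by a wider ellipse $|\lambda|^2+\xi|\kappa|^2\le\lambda_{\max}^2$ with $0<\xi\le1$, the same proof gives (17) with $\mu^2\to\mu^2/\xi$.

The denominator has a simple origin. The singlet scalar is sufficiently heavy only if $2|\kappa|v_3$ is of order $\tilde m$ or larger. At given $\mu$ this requires a minimal $|\kappa/\lambda|$, and perturbativity then forces $|\lambda|$ below $\lambda_{\max}$.

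**7.** To see the size of the effect, take $\tan\beta=2$, $\lambda_{\max}^2=0.5$ and $V_{\rm rad}=\delta|H_2|^4$, with $\delta$ fixed by $m_{\rm M}=100$ GeV. Then $W=9688\ {\rm GeV}^2$ and the standard bound is 140.3 GeV. These inputs are chosen to match ref. [7], where 139.9 GeV is reached at $\lambda\approx0.703$. One may set $\Delta_N=0$, so that $\tilde m^2=9566\ {\rm GeV}^2+p^2/3$. Equation (17) with $p=0$ bounds $m_h$, and with $p=m$ it is a quadratic inequality for $m_*^2$. The results, in GeV, are as follows.

| $\mu$ | 100 | 150 | 200 | 300 |
|---|---|---|---|---|
| standard bound | 140.3 | 140.3 | 140.3 | 140.3 |
| bound (17) on $m_h$ | 133.5 | 137.0 | 138.4 | 139.5 |
| bound (17) on $m_*$, any CP phases | 130.5 | 135.2 | 137.2 | 138.9 |

Formula (17) is weaker than the exact result (12), and a better $z$ lowers these numbers. Take $\mu=100$ GeV and real couplings, and suppose that $m_h\ge132$ GeV. In units of GeV, (1) and (14) give $w\ge7424$ and $k^2\le0.306$. Use (15) with $m=132$, $p=0$, the upper sign and $\gamma=\pi/2-\varphi$, so that $r^2=0.68$. It implies

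$$17424\le40000\,k^2+w\,(1.152-1.018\,k).$$

For $k\le0.5$ use $w\le9689$. The right-hand side is convex in $k$ and is below 16300 at both ends of the interval. For $k\ge0.5$ one has $w\le W/1.25<7751$, and the right-hand side is below $12240+4990=17230$. Both cases are contradictory, so $m_h<132$ GeV. About one fifth of the usual 40 GeV excess over the MSSM is thus not available at this $\mu$.

At fixed couplings the reduction can be much larger. The standard bound is normally evaluated at $\kappa=0$ [5,6]. There (15) with $\gamma=\pi$ gives $m_h\le\sqrt W<99$ GeV for every $\mu$, since the last square bracket is negative for $m^2\ge W$. This agrees with the light singlet found for small $\kappa$ in ref. [9].

The same inequality restricts the case in which the 125 GeV boson is the lightest neutral Higgs particle. With $m=p=125$ GeV and $r=r_0$ it requires $2|\kappa|v_3>103$ GeV, whatever the soft terms, mixings and CP phases. For real couplings the necessary and sufficient condition for $m_*\ge125$ GeV to be attainable is given by the statement of section 5. The charged direction imposes no further stability condition in this example, because the right-hand side of (13) is positive for $m_h>78$ GeV.

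These numbers follow from the stated potential and from (14). They are not precision predictions, and no collider limits have been imposed. An omitted effect specific to the singlet sector is the loop-induced $|N|^4$ term. A leading-logarithm estimate of the higgsino loop gives

$$\Delta_N\sim\frac{\lambda^2\mu^2}{2\pi^2}\log\frac{M_{SUSY}^2}{\mu^2}.$$

For $M_{SUSY}=1$ TeV this would raise the new bounds in the table by roughly 0.5 GeV, and the bound at $\kappa=0$ by more. For $\mu$ above about 400 GeV it is as large as the improvement in (17). There is thus no conflict with ref. [7], where the maximum was found at $\mu\approx534$ GeV.

**8.** In summary, the largest mass which the lightest NMSSM Higgs boson can have, for given quartic couplings and vev's, is given exactly by eq. (12). No stronger bound follows from these data and local stability in the neutral sector. The bound used so far is the member $z_1=z_2$ of a family of inequalities, and this family extends to CP-violating vacua and to models with a cubic superpotential and any number of doublets and singlets.

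Perturbativity up to the unification scale then divides the NMSSM contribution to the squared mass by $1+\tilde m^2/(4\mu^2)$. In the example considered, the bound falls by 2 to 10 GeV for $\mu$ between 200 and 100 GeV, depending also on whether CP-odd states are counted. For heavy higgsinos the standard value is recovered, so the maximum over all $\mu$ is not lowered.

## Appendix

Consider the path $\phi_j(t)=v_j\sqrt{1+2tu_j}\;e^{it\theta_j}$, whose tangent at $t=0$ is $v_j(u_j+i\theta_j)$. At a stationary point the coefficient of $t^2$ in $V(\phi(t))$ depends only on the tangent. With kinetic terms $|\partial\phi_j|^2$, this coefficient is the mass form $Q$.

Since $|\phi_j|^2$ is linear in $t$, the terms $m_j^2|\phi_j|^2$ do not contribute, and $q$ contributes $4q(v_1^2u_1,v_2^2u_2,v_3^2u_3)$. With $U=u_1+u_2+u_3$, the cubic monomials are

$$\frac{H_1H_2N}{v_1v_2v_3}=1+t(U+i\Theta)+t^2c_a+\dots,\qquad c_a=\tfrac12(U+i\Theta)^2-\sum_ju_j^2=-\tfrac12C_1+iU\Theta,$$

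$$\frac{N^3}{v_3^3}=1+3t(u_3+i\theta_3)+t^2c_b+\dots,\qquad c_b=\tfrac92(u_3+i\theta_3)^2-3u_3^2=\tfrac32C_2+9iu_3\theta_3 . \tag{A.1}$$

The remaining monomial is $H_1H_2N^{*2}=(H_1H_2N)\,N^{*3}/|N|^2$. Multiplying the three series, one finds that its $t^2$ coefficient, in units of $v_1v_2v_3^2$, is

$$c_a+c_b^*+(u_3-3i\theta_3)(U-2u_3+i\Theta)=c_a+c_b^*+2(u_3-3i\theta_3)\,\omega . \tag{A.2}$$

Put $A=av_1v_2v_3$, $B=bv_3^3$ and $T=\rho v_1v_2v_3^2$. Then

$$Q=Q_4+{\rm Re}\,[(A+T)c_a]+{\rm Re}\,[(B+T^*)c_b]. \tag{A.3}$$

The phase-dependent part of the term linear in $t$ is $-\Theta\,{\rm Im}(A+T)-3\theta_3\,{\rm Im}(B+T^*)$. Stationarity in the phases therefore means that $A+T$ and $B+T^*$ are real. Equation (A.3) becomes eq. (5), with

$$\alpha_1=-\tfrac12(A+T),\qquad \alpha_2=\tfrac32(B+T^*). \tag{A.4}$$

Conversely, any real $\alpha_1$ and $\alpha_2$ define $a$ and $b$ through (A.4), and these are real if $\rho$ is real. The three radial stationarity conditions then determine the $m_j^2$.

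At tree level, for real couplings, $a=-2\lambda A_\lambda$, $b=\tfrac23\kappa A_\kappa$ and $\rho=-2\lambda\kappa$. The form (5) then reproduces the usual mass matrices. For instance, the coefficient of $v_3^2u_3^2$ is $4\kappa^2v_3^2+\kappa A_\kappa v_3+\lambda A_\lambda v_1v_2/v_3$, as in eq. (2.1) of ref. [7].

## References

[1] M. Drees, Int. J. Mod. Phys. A4 (1989) 3635; see also J. Ellis, J. F. Gunion, H. E. Haber, L. Roszkowski and F. Zwirner, Phys. Rev. D39 (1989) 844.

[2] J. R. Espinosa and M. Quirós, Phys. Lett. B279 (1992) 92 and B302 (1993) 51; G. L. Kane, C. Kolda and J. D. Wells, Phys. Rev. Lett. 70 (1993) 2686.

[3] P. Langacker and H. A. Weldon, Phys. Rev. Lett. 52 (1984) 1377.

[4] D. Comelli and J. R. Espinosa, hep-ph/9607400.

[5] T. Elliott, S. F. King and P. L. White, Phys. Rev. D49 (1994) 2435, hep-ph/9308309.

[6] G. K. Yeghiyan, hep-ph/9904488.

[7] U. Ellwanger and C. Hugonie, hep-ph/0612133.

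[8] P. Slavich et al., arXiv:2012.15629.

[9] D. J. Miller, R. Nevzorov and P. M. Zerwas, hep-ph/0304049.

[10] D. Das, U. Ellwanger and A. M. Teixeira, arXiv:1202.5244; U. Ellwanger and C. Hugonie, arXiv:1806.09478.

[11] M. Carena, H. E. Haber, I. Low, N. R. Shah and C. E. M. Wagner, arXiv:1510.09137; M. Badziak, M. Olechowski and P. Szczerbiak, arXiv:1705.00227.

[12] P. Finsler, Comment. Math. Helv. 9 (1937) 188.
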